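\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[hmargin=1.15in,vmargin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introHyp}{Theorem \ref{thm:hyp}}
\newtheorem*{introFlat}{Theorem \ref{thm:flat}}
\newtheorem*{introCor}{Corollary \ref{cor:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\Lam}{\Lambda}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\fd}{fd}

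\title{Cannon--Thurston maps for normal subgroups of $\CAT(0)$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beeker, Cordes, Gardam, Gupta, and Stark showed that an infinite, infinite-index normal subgroup of a $\CAT(0)$ group with isolated flats has no Cannon--Thurston map if the subgroup is hyperbolic or has isolated flats. We remove the isolated flats hypothesis from the ambient group and determine exactly when the map exists. If $G$ acts geometrically on any $\CAT(0)$ space and $H \triangleleft G$ is as above, then the Cannon--Thurston map exists if and only if $H$ preserves a convex subset that is either hyperbolic or $H$-cocompact. The same condition is necessary when $H$ is virtually compact special. In particular, Mitra's theorem has a converse: when $H$ has finite centralizer, the map exists if and only if $G$ is hyperbolic.
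\end{abstract}

\maketitle

\section{Introduction}

A Cannon--Thurston map describes how the directions at infinity of a subgroup sit among those of the ambient group. The original example is the sphere-filling curve that Cannon and Thurston~\cite{CT} obtained from the fiber of a closed hyperbolic $3$-manifold. Mitra (Mj)~\cite{Mitra} showed that this is a general feature of negative curvature: whenever $H \triangleleft G$ and both groups are hyperbolic, the inclusion extends continuously to the boundaries.

The question makes sense for any group $G$ acting geometrically on a $\CAT(0)$ space $X$, using the visual boundary $\p X$. Beeker--Cordes--Gardam--Gupta--Stark~\cite{BCGGS} answered it in the negative when $G$ is non-hyperbolic with isolated flats and $H$ is an infinite, infinite-index normal subgroup that is hyperbolic or has isolated flats. Their proofs depend on the relative hyperbolicity of $G$ and on its $\Z^2$ subgroups. Neither is available in general; by work of Martelli~\cite{Martelli}, a $\CAT(0)$ group may fail to be hyperbolic without containing $\Z^2$. Moreover, the general answer is not always negative, as direct products show.

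We settle the question for these normal subgroups with no hypothesis on the $\CAT(0)$ group $G$. Throughout, convex subsets are closed and non-empty, and $C_G(H)$ is the centralizer of $H$.

\begin{introHyp}
Let $G$ act geometrically on a $\CAT(0)$ space $X$, and let $H \triangleleft G$ be infinite and hyperbolic. The following are equivalent.
\begin{enumerate}
\item The Cannon--Thurston map $\p H \to \p X$ exists.
\item Any two distinct points of the limit set of $H$ are at Tits angle $\pi$.
\item The group $H$ preserves a convex subset of $X$ that is Gromov hyperbolic.
\end{enumerate}
If these conditions hold, then $G/C_G(H)$ is hyperbolic.
\end{introHyp}

For non-hyperbolic subgroups, the map exists only when the extension is virtually trivial. Besides groups with isolated flats, we treat virtually compact special groups, such as right-angled Artin and Coxeter groups, with an arbitrary $\CAT(0)$ model space.

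\begin{introFlat}
Let $G$ act geometrically on a $\CAT(0)$ space $X$. Let $H \triangleleft G$ be a non-hyperbolic group acting geometrically on a $\CAT(0)$ space $Y$, and suppose $H$ has isolated flats or is virtually compact special. If the Cannon--Thurston map $\p Y \to \p X$ exists, then $H$ acts cocompactly on a convex subset of $X$, and $HC_G(H)$ has finite index in $G$.

Conversely, if $H$ acts cocompactly on a convex subset $C \subset X$, then the map exists for $Y = C$, and it exists for every $Y$ if $H$ has isolated flats.
\end{introFlat}

These criteria depend on the action of $G$, and necessarily so; see Example~\ref{ex:twist}. The dependence disappears once products are excluded.

\begin{introCor}
Let $G$ be a $\CAT(0)$ group, and let $H \triangleleft G$ be an infinite, infinite-index normal subgroup with finite centralizer. Suppose $H$ is hyperbolic, has isolated flats, or is a virtually compact special $\CAT(0)$ group. Then, for any choice of model spaces, the Cannon--Thurston map exists if and only if $G$ is hyperbolic.
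\end{introCor}

The centralizer condition is automatic if $G$ is acylindrically hyperbolic (Remark~\ref{rem:acyl}), and in particular if $G$ has isolated flats. So the corollary contains both nonexistence theorems of~\cite{BCGGS} for visual boundaries. It also applies, for example, to every $\CAT(0)$ group $F_n \rtimes_\phi \Z$ in which $n \geq 2$ and $\phi$ has infinite order in $\Out(F_n)$. When $G$ contains a rank-one isometry, normality of a hyperbolic subgroup can be weakened to commensuration (Corollary~\ref{cor:comm}).

Related results concern other boundaries. Cordes--Russell--Spriano--Zalloum~\cite[Corollary 6.9]{CRSZ} ruled out Cannon--Thurston maps between Morse boundaries for hyperbolic normal subgroups of non-hyperbolic Morse local-to-global groups. For non-hyperbolic subgroups, Charney--Cordes--Goldsborough--Sisto--Zbinden~\cite{CCGSZ} found examples of both existence and nonexistence. These results do not decide the question for the visual boundary, where a limit point need not be Morse: for $H \triangleleft H \times \Z$ the Morse boundary of the ambient group is empty, while the visual Cannon--Thurston map exists for the product action. Abbott--Behrstock--Russell~\cite[Question 1.1]{ABR} pose the analogous problem for hierarchically hyperbolic boundaries.

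One would like to remove the hypothesis on $H$ as well.

\begin{question} \label{q:all}
Let $H \triangleleft G$ be arbitrary $\CAT(0)$ groups for which the Cannon--Thurston map $\p Y \to \p X$ exists. Must $H$ preserve a convex subset of $X$ that is hyperbolic or $H$-cocompact?
\end{question}

We do not answer this question in full. Propositions~\ref{prop:undist}, \ref{prop:min}, and~\ref{prop:ifp} give obstructions valid for every $\CAT(0)$ group $H$, and the only property of $H$ used in Theorem~\ref{thm:flat} to obtain cocompactness is isolated in Definition~\ref{def:anchored}.

\subsection*{Method of proof}

We first discard the directions of $X$ that $H$ does not see. What remains is a convex subset $K$, the \emph{core}, in which every boundary point makes an acute angle with some limit point of $H$. If $H$ is non-elementary hyperbolic and the Cannon--Thurston map exists, this forces the limit set to be all of $\p K$.

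Now let $F$ be a flat of maximal dimension in the core. Lift three points of $\p F$ to a triple $\tau$ in $\p H$, and send each $g \in G$ to the center of $\tau$ in the coset $gH$. This is the barycenter section of Mosher~\cite{Mosher} and Mj--Sardar~\cite{MS}. It defines a coarse retraction of $G$ whose Lipschitz constant is independent of $\tau$. Continuity of the Cannon--Thurston map implies that the retraction moves $F$ a finite distance, and a dimension argument in the asymptotic cone bounds this distance independently of $\tau$. Thus the lifts of $\p F$ cannot accumulate in $\p H$, so $\p F$ is finite and the core is hyperbolic. The argument needs no periodic flat, and it replaces the JSJ and train track theory used in~\cite{BCGGS}.

For non-hyperbolic $H$ we use the device, also found in~\cite{BCGGS} and in work of Bowers--Ruane~\cite{BR}, of exhibiting two sequences with one limit in $\p Y$ and two limits in $\p X$. It shows that centralizers in $H$ are undistorted in $G$. We deduce that $G$ virtually centralizes, modulo $H$, an abelian subgroup of top rank. The acute angle property then shows that $H$ is cocompact on the core.

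\section{Preliminaries}

All model spaces are proper and geodesic. An action is \emph{geometric} if it is proper, cocompact, and by isometries. Our reference for $\CAT(0)$ geometry is~\cite{BH}.

\subsection{Visual boundary}

Let $X$ be a $\CAT(0)$ space with basepoint $x$. The boundary $\p X$ carries the cone topology, and $\angle$ denotes the Tits angle, with values in $[0,\pi]$. We use the following facts; the first follows from convexity of the metric, and the others are \cite[II.9.5, II.9.16]{BH}.
\begin{enumerate}
\item[(A1)] If $p_i \to \xi \in \p X$ and $d(p_i,q_i) = o(d(x,p_i))$, then $q_i \to \xi$.
\item[(A2)] The function $\angle$ is lower semicontinuous on $\p X \times \p X$.
\item[(A3)] If $p_i \to \xi$ and $q_i \to \eta$, then $\angle(\xi,\eta) \leq \liminf \overline{\angle}_x(p_i,q_i)$, where $\overline{\angle}$ is the comparison angle.
\end{enumerate}

Suppose $G$ acts geometrically on $X$. We write $\ell_X(g)$ for the translation length of $g$. An infinite-order element $g$ has an axis, with endpoints $g^{\pm}$, and $g$ has \emph{rank one} if this axis bounds no flat half-plane. If $A \leq G$ is free abelian of rank $r$ and preserves a convex set $C$, let $\Min_C(A)$ be the set of points of $C$ at which every element of $A$ attains its translation length. By the Flat Torus Theorem~\cite[II.7.1]{BH}, this set splits as $C_A \times \R^r$, with $A$ acting trivially on $C_A$ and as a lattice of translations on $\R^r$. An isometry of $C$ commuting with $A$ preserves the splitting and acts on $\R^r$ by a translation.

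Let $\fd(X)$ be the maximal dimension of a flat in $X$. The space $X$ is hyperbolic if and only if $\fd(X) \leq 1$ \cite[III.H.1.5]{BH}.

\begin{thm}[{Kleiner \cite[Theorems A and C]{Kleiner}}] \label{thm:kleiner}
If $X$ is a proper cocompact $\CAT(0)$ space, then $\fd(X)$ is finite and is the maximal dimension of a Euclidean space that quasi-isometrically embeds in $X$. Every compact subset of an asymptotic cone of $X$ has covering dimension at most $\fd(X)$.
\end{thm}

The next two lemmas are standard. The second is an instance of the pulling construction of Guralnik--Swenson~\cite{GS}.

\begin{lemma} \label{lem:minimal}
Suppose $G$ acts geometrically on a $\CAT(0)$ space $X$ and contains a rank-one element $h$. Then every closed $G$-invariant set $\Sigma \subset \p X$ with at least two points equals $\p X$.
\end{lemma}
\begin{proof}
The element $h$ acts on $X \cup \p X$ with North-South dynamics \cite[Lemma III.3.3]{Ballmann}, so $h^{\pm} \in \Sigma$. Given $m \in \p X$, choose $g_i \in G$ with $g_i x \to m$ and $g_i^{-1}x \to m'$ for some $m' \in \p X$. Replacing $h$ by its inverse if necessary, assume $m' \neq h^+$. Geodesics between suitable neighborhoods of $h^-$ and $h^+$ all meet one compact set \cite[Lemma III.3.1]{Ballmann}, and a power of $h$ moves $m'$ into the first neighborhood. So the rays from $g_i^{-1}x$ to $h^+$ all meet a compact set. Hence the ray from $x$ to $g_ih^+$ passes uniformly close to $g_ix$, and $g_ih^+ \to m$.
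\end{proof}

\begin{lemma} \label{lem:pull}
Let $A \cong \Z^r$, $r \geq 1$, act by isometries on a $\CAT(0)$ space $Y$, and as a lattice of translations on an $r$-flat $E \subset Y$. If $E$ does not bound a flat half-space of dimension $r+1$, then every non-empty closed $A$-invariant set $\Sigma \subset \p Y$ meets $\p E$.
\end{lemma}
\begin{proof}
First let $a$ be any isometry with an axis $c$, and let $\eta'$ be a subsequential limit of $a^{-n}\eta$, where $\eta \in \p Y$ and $n \to +\infty$. We claim that $\eta'$ lies in the boundary of the parallel set of $c$. The angle $\angle_{c(t)}(\eta,a^+)$ tends to $\theta = \angle(\eta,a^+)$ as $t \to \infty$ \cite[II.9.8]{BH}. By continuity of the angle at a fixed point \cite[II.9.2]{BH}, we get $\angle_{c(t)}(\eta',a^+) = \theta$ for all $t$, and so $\angle(\eta',a^+) = \theta$. If $\theta$ is $0$ or $\pi$, then $\eta'$ is $a^+$ or $a^-$. Otherwise the rays from $c(t)$ to $\eta'$ and $a^+$ span a flat sector \cite[II.9.9]{BH}. These sectors are nested, and their union is a flat half-plane bounded by $c$. This proves the claim.

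Let $a_1,\dots,a_r$ be a basis of $A$, and let $E_i \subset E$ be an $i$-flat spanned by the directions of $a_1,\dots,a_i$. The union $P_i$ of the flats parallel to $E_i$ is convex and $A$-invariant, and it splits as $Y_i \times E_i$; here $P_0 = Y$. A line of $P_i$ parallel to an axis of $a_{i+1}$ in $E$ lies in $P_{i+1}$, as one sees by projecting to $Y_i$. By the claim, applied in $P_i$, if $\Sigma$ meets $\p P_i$ then it meets $\p P_{i+1}$. Thus $\Sigma$ meets $\p P_r$. By hypothesis $Y_r$ contains no ray, so $\p P_r = \p E$.
\end{proof}

\subsection{Centralizers}

Let $G$ act geometrically on a $\CAT(0)$ space $X$. For a finite set $S \subset G$ and $R \geq 0$, put
\[ X(S,R) = \{ q \in X : d(q,sq) \leq R \text{ for all } s \in S \}. \]
This set is convex once $R$ is large. The following argument is due to Ruane~\cite{Ruane}.

\begin{lemma} \label{lem:cent}
The group $C_G(S)$ acts cocompactly on $X(S,R)$.
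\end{lemma}
\begin{proof}
Let $B$ be a compact set with $GB = X$. If $gB$ meets $X(S,R)$, then by properness the tuple $(g^{-1}sg)_{s \in S}$ lies in a fixed finite set. Elements giving the same tuple lie in the same coset $C_G(S)g$.
\end{proof}

\begin{lemma} \label{lem:factor}
If $N \triangleleft G$ acts cocompactly on a convex set $C \subset X$, then $NC_G(N)$ has finite index in $G$.
\end{lemma}
\begin{proof}
Let $T$ be a finite generating set of $N$. For $g \in G$, the elements of $gTg^{-1} \subset N$ move $gx$ a uniformly bounded distance. The projection to $C$ is $1$-Lipschitz and $N$-equivariant, so the same is true of the projection of $gx$. That projection is uniformly close to $ux$ for some $u \in N$. Hence $(u^{-1}gtg^{-1}u)_{t \in T}$ lies in a fixed finite set, and $u^{-1}g$ lies in one of finitely many left cosets of $C_G(N)$.
\end{proof}

\subsection{Cannon--Thurston map}

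We follow the definition in~\cite{BCGGS}.

\begin{defn}
Let $G$ act geometrically on a $\CAT(0)$ space $X$, and let $H \leq G$ act geometrically on a hyperbolic or $\CAT(0)$ space $Y$. Fix $x \in X$ and $y \in Y$. The \emph{Cannon--Thurston map exists} if there is a continuous map $f \colon \p Y \to \p X$ such that $h_ix \to f(\eta)$ whenever $h_i \in H$ and $h_iy \to \eta \in \p Y$.
\end{defn}

The map $f$ is $H$-equivariant and independent of the basepoints. Its image is the \emph{limit set} $\Lam$ of $H$, the set of accumulation points of $Hx$ in $\p X$. Replacing $X$ by an $H$-invariant convex subset changes neither $\Lam$ nor the existence of $f$. If $H$ is hyperbolic, the choice of $Y$ is immaterial and we write $\p H$ for $\p Y$.

Recall that $H$ is \emph{commensurated} if every coset $gH$ is at finite Hausdorff distance from $H$ in a word metric on $G$. Normal subgroups are commensurated, and the limit set of a commensurated subgroup is $G$-invariant.

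\section{The structure of normal subgroups}

In this section $G$ acts geometrically on a $\CAT(0)$ space $X$, and $H \triangleleft G$ is finitely generated. The results are in the spirit of the structure theory of Caprace--Monod~\cite{CM}; we give direct proofs suited to discrete groups. Set
\[ Z = C_G(H), \qquad G_1 = C_G(Z). \]
Note that $H$ is a normal subgroup of $G_1$.

\begin{prop} \label{prop:core}
The subgroup $G_1Z$ has finite index in $G$. There are a $G_1$-invariant convex subset $W \times \R^k \subset X$ and a finite-index subgroup $Z_0 \cong \Z^k$ of $Z \cap G_1$, central in $G_1$, such that:
\begin{enumerate}
\item $G_1$ acts geometrically on $W \times \R^k$, preserving the splitting, and acts on $\R^k$ by translations through a homomorphism $\chi \colon G_1 \to \R^k$;
\item $Z_0$ acts trivially on $W$ and as a lattice on $\R^k$, and $G_1/Z_0$ acts geometrically on $W$;
\item $H$ fixes no point of $\p W$.
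\end{enumerate}
\end{prop}
\begin{proof}
Let $S$ be a finite generating set of $H$. The group $Z$ is normal in $G$ and acts cocompactly on $X(S,R)$ by Lemma~\ref{lem:cent}. So $G_1Z$ has finite index by Lemma~\ref{lem:factor}, and $Z$ has a finite generating set $T$. By Lemma~\ref{lem:cent} again, $G_1$ acts geometrically on the convex set $X_1 = X(T,R')$ for $R'$ large.

The group $C_{G_1}(H) = Z \cap G_1$ is central in $G_1$. Being abelian, it is finitely generated \cite[II.7.6]{BH}, so it has a finite-index subgroup $Z_0 \cong \Z^k$. Let $W \times \R^k = \Min_{X_1}(Z_0)$. The Flat Torus Theorem gives (1) and the first part of (2). The action of $G_1/Z_0$ on $W$ is cocompact. It is proper because every coset of $Z_0$ has a representative on which $\chi$ is uniformly bounded.

If $H$ fixes the endpoint of a ray $c \subset W$, then the elements of $S$ have bounded displacement on $c \times \{0\}$. By Lemma~\ref{lem:cent}, applied to $G_1$ acting on $W \times \R^k$, this ray stays a bounded distance from an orbit of $C_{G_1}(H)$, and hence from an orbit of $Z_0$. This contradicts (2).
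\end{proof}

\begin{defn}
Let $V \subset \R^k$ be the linear span of $\chi(H)$. The \emph{core} of $H$ is the $H$-invariant convex set $K = W \times V$.
\end{defn}

\begin{lemma} \label{lem:acute}
For every $m \in \p K$ there is $\lambda \in \Lam$ with $\angle(m,\lambda) < \pi/2$.
\end{lemma}
\begin{proof}
Suppose first that $m \in \p V$ is given by a unit vector $v$. Choose $h \in H$ with $\langle \chi(h),v \rangle > 0$. Then $h$ has infinite order and $\cos\angle(m,h^+) = \langle \chi(h),v\rangle/\ell_X(h) > 0$.

Now suppose $m \notin \p V$. Take $x = (w,0) \in K$, and let $c$ be the ray from $x$ to $m$. Its projection to $W$ has speed $\alpha > 0$. Choose $g_n \in G_1$ with $d(g_nx,c(n))$ bounded. Then $d(w,g_n^{-1}w) = d(w,g_nw) = \alpha n + O(1)$. After passing to a subsequence, $g_n^{-1}w$ converges to some $m' \in \p W$. By Proposition~\ref{prop:core}(3), some $s \in H$ moves $m'$. By (A1), there is $\kappa > 0$ with $d(g_n^{-1}w, sg_n^{-1}w) \geq \kappa n$ for large $n$.

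Let $h_n = g_nsg_n^{-1} \in H$ and $L_n = d(x,h_nx)$. Then $L_n \geq \kappa n$. The element $h_n$ moves $c(n)$ a bounded distance, so $d(h_nx,c(n)) \leq n + C$ for some constant $C$. Therefore
\[ \cos \overline{\angle}_x(h_nx,c(n)) \;\geq\; \frac{L_n^2 + n^2 - (n+C)^2}{2nL_n} \;\geq\; \frac{\kappa}{2} - o(1). \]
By (A3), any subsequential limit $\lambda$ of $h_nx$ satisfies $\angle(m,\lambda) < \pi/2$.
\end{proof}

\section{Flats of maximal dimension}

\subsection{Coarse retractions}

Call $\sigma \colon X \to X$ an \emph{$L$-retraction} if for all $q,q' \in X$,
\[ d(\sigma q,\sigma q') \leq L\,d(q,q') + L \qquad \text{and} \qquad d(\sigma\sigma q,\sigma q) \leq L. \]
The next result is a relative of the Morse lemma for quasiflats of Lang--Schroeder~\cite{LS}, and its proof is a version of the support argument for top-dimensional cycles; compare~\cite{BKS}. We do not assume that $\sigma$ embeds the flat with controlled quasi-isometry constants.

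\begin{prop} \label{prop:retract}
Let $X$ be a proper cocompact $\CAT(0)$ space, and let $F \subset X$ be a flat of dimension $n = \fd(X) \geq 1$. For each $L$ there is $R$ such that for every $L$-retraction $\sigma$, the quantity $M(\sigma) = \sup_{q \in F} d(q,\sigma q)$ is either infinite or at most $R$.
\end{prop}
\begin{proof}
Suppose $\sigma_i$ are $L$-retractions for which $M_i = M(\sigma_i)$ is finite and tends to infinity. Choose $q_i \in F$ with $d(q_i,\sigma_iq_i) \geq M_i/2$. Let $X_\omega$ be the asymptotic cone with basepoints $q_i$ and metrics $d/M_i$. It is a $\CAT(0)$ space containing an $n$-flat $F_\omega$ through the basepoint $o$. The $\sigma_i$ induce a Lipschitz map $\sigma \colon X_\omega \to X_\omega$ with $\sigma \circ \sigma = \sigma$. This map moves points of $F_\omega$ by at most $1$, and it moves $o$. Since $\sigma$ fixes its image pointwise, $o \notin \sigma(X_\omega)$.

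Let $B$ be the closed ball of radius $2$ about $o$ in $F_\omega$. Define $u \colon S^n \to X_\omega$ as follows. It maps the upper hemisphere homeomorphically onto $B$. On the lower hemisphere it consists of the geodesic homotopy from $\p B$ to $\sigma|_{\p B}$, capped off by $\sigma|_B$. The geodesics of the homotopy have length at most $1$, so the image $J$ of the lower hemisphere is a compact set missing $o$. Choose $0 < \epsilon < d(o,J)$. Collapsing to a point everything except the open $\epsilon$-ball of $B$ about $o$ gives a continuous map $\theta \colon B \cup J \to S^n$, and $\theta \circ u$ has degree $\pm 1$.

The union $C$ of the geodesics from $o$ to points of $B \cup J$ is compact and contractible. By Theorem~\ref{thm:kleiner} it has dimension at most $n$, so every map from a closed subset of $C$ to $S^n$ extends over $C$ \cite[Theorem VI.4]{HuW}. Thus $\theta \circ u$ factors through $C$ and is null-homotopic, a contradiction.
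\end{proof}

\subsection{Abelian subgroups of top rank}

\begin{defn} \label{def:anchored}
Let $H$ act geometrically on a $\CAT(0)$ space $Y$ with $r = \fd(Y) \geq 2$. We call $H$ \emph{anchored} if there are a subgroup $A \cong \Z^r$, a non-trivial element $b \in A$, and a finite set $\cS \subset H$ of infinite-order elements such that, for every $\phi \in \Aut(H)$, the element $\phi(b)$ commutes with a conjugate of an element of $\cS$.
\end{defn}

By Theorem~\ref{thm:kleiner}, this property does not depend on $Y$.

\begin{prop} \label{prop:anchored}
A non-hyperbolic $\CAT(0)$ group $H$ is anchored if it has isolated flats or is virtually compact special.
\end{prop}
\begin{proof}
Suppose $H$ has isolated flats. By Hruska--Kleiner~\cite[Theorems 1.2.1, 1.2.2]{HK}, it has finitely many conjugacy classes of maximal virtually abelian subgroups of rank at least two, and every flat lies in a bounded neighborhood of a flat on which one of these subgroups acts cocompactly. In particular, $H$ has a subgroup $A \cong \Z^r$. Choose representatives $P_j$ of the conjugacy classes and free abelian finite-index normal subgroups $L_j \triangleleft P_j$, and let $e$ be a common multiple of the indices. Let $\cS$ contain a non-trivial element of each $L_j$, and let $b = a^e$ for some non-trivial $a \in A$. Each $\phi(A)$ is conjugate into some $P_j$, so $\phi(b)$ is conjugate into $L_j$, as required.

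Now suppose $H$ is virtually compact special. By Haglund--Wise~\cite{HaW}, some characteristic finite-index subgroup $H_0 \leq H$ embeds in a right-angled Artin group $R(\Gamma)$, with $\Gamma$ finite, and acts cocompactly on a convex subcomplex $Q$ of the universal cover of the Salvetti complex. We identify vertices with elements of $R(\Gamma)$. A set $\Delta$ of vertices of $\Gamma$ generates a subgroup $R(\Delta)$. Two such sets are \emph{orthogonal} if they are disjoint and every vertex of one is adjacent to every vertex of the other, and $\Delta^\perp$ is the largest set orthogonal to $\Delta$. For a vertex $z \in Q$, let
\[ H(z,\Delta) = H_0 \cap zR(\Delta)z^{-1}. \]
These subgroups form finitely many $H_0$-conjugacy classes. So there is a finite set $\cS$ of non-trivial elements of $H_0$ such that every non-trivial $H(z,\Delta)$ contains a conjugate of an element of $\cS$. Since $Q$ has finitely many orbits of vertices, we also have:
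\begin{itemize}
\item[$(*)$] if $B \leq R(\Gamma)$ and the coset $zB$ contains infinitely many vertices of $Q$, then $H_0 \cap zBz^{-1} \neq 1$.
\end{itemize}

\smallskip
\noindent {\bf Step 1: $H_0$ contains $\Z^r$.}
We use the hyperplane argument of Wise--Woodhouse~\cite{WW}; see~\cite{AH} for flat closing in much greater generality. By Theorem~\ref{thm:kleiner}, $Q$ contains an $r$-flat $F$. After replacing $F$ by a parallel flat, assume it lies in no hyperplane. Each hyperplane of $Q$ that meets $F$ then does so in an affine hyperplane of $F$, its \emph{trace}. Sort these hyperplanes into classes with parallel traces, and let $\Delta_j$ be the set of labels in the $j$th class. Hyperplanes in different classes cross, so the sets $\Delta_j$ are pairwise orthogonal and finite in number. At least $r$ classes are infinite, since otherwise some line of $F$ would cross only finitely many hyperplanes.

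For $q \in F$ on no hyperplane, let $z(q)$ be the vertex on the same side of every hyperplane as $q$. Fix one such vertex $z$. Then $z^{-1}z(q) = \prod_j w_j$, where $w_j \in R(\Delta_j)$ has length equal to the number of hyperplanes of the $j$th class separating $z$ from $z(q)$. Each $zw_j$ lies on a combinatorial geodesic from $z$ to $z(q)$, and hence in $Q$. By $(*)$, the group $H(z,\Delta_j)$ is non-trivial for every infinite class. Non-trivial elements of $r$ of these groups generate a subgroup $A \cong \Z^r$.

\smallskip
\noindent {\bf Step 2: centralizers.}
Call a non-trivial element $g \in H_0$ \emph{good} if it commutes with a conjugate of an element of $\cS$. Given any non-trivial $g \in H_0$, choose a vertex $z$ of minimal combinatorial displacement. We may take $z \in Q$, by projecting to $Q$. Then $z^{-1}gz$ is cyclically reduced. By the centralizer theorem of Servatius~\cite{Servatius}, $z^{-1}gz = v_1^{n_1}\cdots v_l^{n_l}$, where the supports $\Delta_i$ of the $v_i$ are pairwise orthogonal, and the centralizer of $z^{-1}gz$ in $R(\Gamma)$ is
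\[ \langle v_1 \rangle \times \dots \times \langle v_l \rangle \times R(\Delta^\perp), \qquad \Delta = \textstyle\bigcup_i \Delta_i. \]
For $j \geq 0$, the vertex $zv_i^{jn_i}$ lies on a geodesic from $z$ to $g^jz$. By $(*)$, a non-trivial power $u_i$ of $zv_iz^{-1}$ belongs to $H_0$.

If $g$ is not good, then $H(z,\Delta^\perp) = 1$. Because the $u_i$ lie in $H_0$, every element of $C_{H_0}(g)$ has a power whose $R(\Delta^\perp)$-component lies in $H(z,\Delta^\perp)$, so this component is trivial. Thus, if $g$ is not good, $C_{H_0}(g)$ is abelian of rank $l$.

\smallskip
\noindent {\bf Step 3: the choice of $b$.}
If some non-trivial $b \in A$ has non-abelian centralizer in $H_0$, then so does each $\phi(b)$, which is therefore good. Otherwise, take any non-trivial $b \in A$, and suppose $g = \phi(b)$ is not good. Use the notation of Step 2. The abelian group $C_{H_0}(g)$ contains $\phi(A)$ and has rank at most $r$, so $l = r \geq 2$ and a non-trivial power $u$ of $u_1$ lies in $\phi(A)$. By assumption $C_{H_0}(u)$ is abelian. It contains both $g$ and $H(z,\Delta_2)$, and the latter group contains $u_2 \neq 1$. So $g$ is good, a contradiction.
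\end{proof}

\section{The existence and nonexistence of Cannon--Thurston maps}

Throughout this section $G$ acts geometrically on a $\CAT(0)$ space $X$. For a normal subgroup $H$ we keep the notation $Z$, $G_1$, $Z_0$, $W$, $V$, $K$, $\chi$ of Section~3.

\subsection{Hyperbolic normal subgroups}

\begin{prop} \label{prop:finite}
Let $H \leq G$ be hyperbolic and commensurated, and suppose the Cannon--Thurston map $f \colon \p H \to \p X$ exists. If $F \subset X$ is a flat of dimension $\fd(X)$, then $\Lam \cap \p F$ is finite.
\end{prop}
\begin{proof}
Suppose $\Lam \cap \p F$ is infinite, and take $x \in F$. Let $d_G$ and $d_H$ be word metrics. For $g \in G$, choose a map $\psi_g \colon H \to H$ such that $d_G(\psi_g(h),gh)$ is bounded as $h$ varies; if $H$ is normal, conjugation by $g$ will do. The map $\psi_g$ sends $d_H$-adjacent elements to elements a bounded $d_H$-distance apart, and $\psi_{g^{-1}}$ is a coarse inverse. So $\psi_g$ is a quasi-isometry of $H$. The boundary extensions define an action of $G$ on $\p H$ extending that of $H$ (compare~\cite{LMM}). Since $\psi_g(h)x$ is a bounded distance from $ghx$, the map $f$ is $G$-equivariant.

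For each triple $\tau$ of distinct points of $\p H$, let $\beta(\tau) \in H$ be a center of an ideal triangle with vertices $\tau$. We use three standard properties.
\begin{enumerate}
\item[(B1)] The distance $d_G(\beta(h\tau),h\beta(\tau))$ is bounded independently of $\tau$ and $h \in H$.
\item[(B2)] For each $g \in G$, the distance $d_G(\beta(g\tau),g\beta(\tau))$ is bounded independently of $\tau$. Indeed, the quasi-isometry $\psi_g$ coarsely preserves centers.
\item[(B3)] The function $\beta$ is bounded on a set of triples if and only if the three entries stay a definite distance apart in $\p H$.
\end{enumerate}
Define $\hat\sigma_\tau \colon G \to G$ by $\hat\sigma_\tau(g) = g\,\beta(g^{-1}\tau)$. For a generator $s$ of $G$, and with $\tau' = g^{-1}\tau$, we have
\[ d_G(\hat\sigma_\tau(gs),\hat\sigma_\tau(g)) = d_G(s\beta(s^{-1}\tau'),\beta(\tau')), \]
which is uniformly bounded by (B2). With $h = \beta(\tau')$ we have $\hat\sigma_\tau\hat\sigma_\tau(g) = \hat\sigma_\tau(g)\,\beta(h^{-1}\tau')$, and $\beta(h^{-1}\tau')$ is uniformly bounded by (B1). For $q \in X$, choose $g_q \in G$ with $d(g_qx,q)$ uniformly bounded and $g_x = 1$. It follows that $\sigma_\tau(q) = \hat\sigma_\tau(g_q)x$ defines an $L$-retraction of $X$, with $L$ independent of $\tau$.

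Now let $\tau = (\eta_1,\eta_2,\eta_3)$ be such that the points $\xi_j = f(\eta_j)$ are distinct and lie in $\p F$. We claim that $\beta(g_q^{-1}\tau)$ is bounded for $q \in F$. If not, then by (B3) there are $q_i \in F$ and indices $j \neq j'$ such that $g_{q_i}^{-1}\eta_j$ and $g_{q_i}^{-1}\eta_{j'}$ converge to the same point. As $f$ is continuous and $G$-equivariant, $g_{q_i}^{-1}\xi_j$ and $g_{q_i}^{-1}\xi_{j'}$ also converge to the same point. But the rays to these two points from $g_{q_i}^{-1}q_i$ start in a bounded set and lie in a flat, where they make a fixed positive angle. So their limits are distinct, and the claim follows.

The claim says that $M(\sigma_\tau) < \infty$. By Proposition~\ref{prop:retract},
\[ d(x,\beta(\tau)x) = d(x,\sigma_\tau x) \leq R, \]
with $R$ independent of the triple $\tau$. Choose a convergent sequence $\eta_i \in \p H$ whose images under $f$ are distinct points of $\p F$. Then $\beta$ is bounded on the triples $(\eta_i,\eta_{i+1},\eta_{i+2})$, which contradicts (B3).
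\end{proof}

\begin{cor} \label{cor:comm}
Suppose $G$ contains a rank-one isometry of $X$, and $H \leq G$ is an infinite commensurated hyperbolic subgroup. If the Cannon--Thurston map exists, then $G$ is hyperbolic.
\end{cor}
\begin{proof}
The set $\Lam$ is closed and $G$-invariant, and it contains the endpoints of an axis. So $\Lam = \p X$ by Lemma~\ref{lem:minimal}, and Proposition~\ref{prop:finite} gives $\fd(X) \leq 1$.
\end{proof}

The next lemma produces the rank-one isometry in general.

\begin{lemma} \label{lem:rankone}
Let $H \triangleleft G$ be a non-elementary hyperbolic group. Suppose that for some infinite-order $h \in H$,
\[ \angle(\lambda,h^+) = \pi \ \text{ for all } \lambda \in \Lam \setminus \{h^+\}, \qquad \angle(\lambda,h^-) = \pi \ \text{ for all } \lambda \in \Lam \setminus \{h^-\}. \tag{$\dagger$} \]
Then $V = 0$, the group $H$ embeds as a normal subgroup of $G_1/Z_0$, and $\Lam = \p W$.
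\end{lemma}
\begin{proof}
Suppose an axis of $h$ in $K$ bounds a flat half-plane in $K$. The direction $m$ perpendicular to the axis has $\angle(m,h^\pm) = \pi/2$. Lemma~\ref{lem:acute} gives $\lambda \in \Lam$ with $\angle(m,\lambda) < \pi/2$, so $\angle(\lambda,h^\pm) < \pi$. By $(\dagger)$ we get $h^+ = \lambda = h^-$, which is absurd. So $h$ has rank one in $K$.

The space $W$ is unbounded, for otherwise $H$ would act properly by translations on $V$ and be virtually abelian. If $V \neq 0$, then every line in $W \times V$ bounds a flat half-plane. Hence $V = 0$. Thus $\chi$ vanishes on $H$, so $H \cap Z_0 = 1$. The set $\Lam \subset \p W$ is invariant under $G_1/Z_0$, and Lemma~\ref{lem:minimal} shows that $\Lam = \p W$.
\end{proof}

\begin{thm} \label{thm:hyp}
Let $H \triangleleft G$ be infinite and hyperbolic. The following are equivalent.
\begin{enumerate}
\item The Cannon--Thurston map $\p H \to \p X$ exists.
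\item Any two distinct points of $\Lam$ are at Tits angle $\pi$.
\item The group $H$ preserves a convex subset of $X$ that is Gromov hyperbolic.
\end{enumerate}
If these conditions hold, then $G/C_G(H)$ is hyperbolic.
\end{thm}
\begin{proof}
If $H$ is two-ended, then it acts cocompactly on a line \cite[II.7.2]{BH}. All three conditions hold, and $G/C_G(H)$ is virtually cyclic by Lemma~\ref{lem:factor}. So assume $H$ is non-elementary, and fix an infinite-order element $h \in H$.

(1)$\Rightarrow$(3). The map $f$ sends the attracting and repelling points of $h$ in $\p H$ to $h^+$ and $h^-$. Let $\lambda \in \Lam \setminus \{h^+\}$. North-South dynamics on $\p H$, applied to a preimage of $\lambda$, gives $h^{-n}\lambda \to h^-$. By (A2),
\[ \angle(\lambda,h^+) = \liminf_{n \to \infty} \angle(h^{-n}\lambda,h^+) \geq \angle(h^-,h^+) = \pi. \]
The same argument applies to $h^{-1}$, so $(\dagger)$ holds. By Lemma~\ref{lem:rankone}, $K = W$ and $\Lam = \p W$. Proposition~\ref{prop:finite}, applied to $H \triangleleft G_1/Z_0$ acting on $W$, gives $\fd(W) \leq 1$. So the core is hyperbolic.

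(3)$\Rightarrow$(2). The limit set lies in the boundary of the hyperbolic convex subset, where any two distinct points are joined by a line.

(2)$\Rightarrow$(1). Condition $(\dagger)$ holds, so $K = W$ and $\Lam = \p W$ by Lemma~\ref{lem:rankone}. By (2), $W$ contains no flat plane. Hence $G_1/Z_0$ is a hyperbolic group containing $H$ as a normal subgroup, and the map $\p H \to \p W \subset \p X$ exists by Mitra's theorem~\cite{Mitra}.

Finally, $G_1Z/Z \cong G_1/(Z \cap G_1)$ is a quotient of the hyperbolic group $G_1/Z_0$ by a finite subgroup, and it has finite index in $G/Z$.
\end{proof}

\begin{example} \label{ex:twist}
The following two actions were compared by Bowers--Ruane~\cite{BR}. Let $H = \langle a,b \rangle$ be free with Cayley tree $T$, and let $G = H \times \Z$. For the product action on $T \times \R$, the group $H$ preserves $T \times \{0\}$ and the Cannon--Thurston map exists. Now change the action so that $b$ also translates the $\R$ factor. Then $V \neq 0$, so $(\dagger)$ fails and the map does not exist. Thus no condition on the pair of groups alone can replace (3).
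\end{example}

\subsection{Non-hyperbolic normal subgroups}

From now on $H \triangleleft G$ acts geometrically on a $\CAT(0)$ space $Y$. We write $|h|_X = d(x,hx)$ and $|h|_Y = d(y,hy)$. The next two propositions make no further assumption on $H$.

\begin{prop} \label{prop:undist}
Suppose the Cannon--Thurston map exists, and let $a \in H$ have infinite order. There is a constant $C$ such that $|b|_Y \leq C|b|_X + C$, and hence $\ell_Y(b) \leq C\,\ell_X(b)$, for all $b \in C_H(a)$.
\end{prop}
\begin{proof}
Otherwise there are $b_n \in C_H(a)$ with $|b_n|_Y \to \infty$ and $|b_n|_X = o(|b_n|_Y)$. We may assume $b_ny \to \eta \in \p Y$. Choose positive integers $j_n \to \infty$ with $|b_n|_X = o(j_n)$ and $j_n = o(|b_n|_Y)$. By (A1), both sequences $b_na^{\pm j_n}y$ converge to $\eta$. On the other hand, $b_na^{\pm j_n}x = a^{\pm j_n}b_nx$ is at distance $o(j_n)$ from $a^{\pm j_n}x$. So these two sequences converge to the distinct points $a^{\pm} \in \p X$, a contradiction. The bound on translation lengths follows by taking powers.
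\end{proof}

\begin{prop} \label{prop:min}
Suppose the Cannon--Thurston map $f$ exists. Let $A \leq H$ be free abelian of rank $r \geq 1$, acting as a lattice of translations on an $r$-flat $E \subset Y$ that bounds no flat half-space of dimension $r+1$. Then $A$ acts cocompactly on $\Min_K(A)$.
\end{prop}
\begin{proof}
Write $\Min_K(A) = K_A \times \R^r$, and suppose there is a point $m \in \p K_A$. It is fixed by $A$ and makes angle $\pi/2$ with every point of $\p \R^r$. By Lemma~\ref{lem:acute}, for some $\theta < \pi/2$ the set
\[ \Sigma = \{ \eta \in \p Y : \angle(m,f(\eta)) \leq \theta \} \]
is non-empty. It is $A$-invariant, and it is closed by (A2). By Lemma~\ref{lem:pull} it contains a point $\eta \in \p E$. But $\eta$ is a limit point of an $A$-orbit, so $f(\eta) \in \p \R^r$ and $\angle(m,f(\eta)) = \pi/2$. This contradiction shows that $K_A$ is bounded.
\end{proof}

\begin{thm} \label{thm:flat}
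Suppose $H$ is non-hyperbolic and has isolated flats or is virtually compact special; more generally, suppose $H$ is anchored. If the Cannon--Thurston map $\p Y \to \p X$ exists, then $H$ acts cocompactly on a convex subset of $X$, and $HC_G(H)$ has finite index in $G$.

Conversely, if $H$ acts cocompactly on a convex subset $C \subset X$, then the map exists for $Y = C$, and it exists for every $Y$ if $H$ has isolated flats.
\end{thm}
\begin{proof}
Assume the map exists. By Proposition~\ref{prop:anchored} we have $A$, $b$, and $\cS$ as in Definition~\ref{def:anchored}. By Proposition~\ref{prop:undist}, there is one constant $C_0$ such that $\ell_Y \leq C_0\,\ell_X$ on $C_H(s)$ for each $s \in \cS \cup \{b\}$.

We first show that $HC_{G_1}(A)$ has finite index in $G_1$. For $g \in G_1$, the element $gbg^{-1}$ is conjugate in $H$ into $C_H(s)$ for some $s \in \cS$. Hence
\[ \ell_Y(gbg^{-1}) \leq C_0\,\ell_X(gbg^{-1}) = C_0\,\ell_X(b). \]
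Only finitely many conjugacy classes of $H$ have translation length below a given bound. So $HC_{G_1}(b)$ has finite index in $G_1$.

Next let $g \in C_{G_1}(b)$, and let $a_1,\dots,a_r$ be a basis of $A$. Since $gAg^{-1} \leq C_H(b)$, we have $\ell_Y(ga_ig^{-1}) \leq C_0\,\ell_X(a_i)$ for each $i$. Choose $h \in H$ with $hy$ uniformly close to $\Min_Y(gAg^{-1})$. Then the tuple $(h^{-1}ga_ig^{-1}h)_i$ lies in a fixed finite set. Hence $C_{G_1}(b)$ is covered by finitely many cosets of $HC_{G_1}(A)$, and this subgroup has finite index in $G_1$.

Let $G_1$ act on the core $K = W \times V$ by
\[ g * (w,v) = (gw,\ v + \mathrm{pr}_V\chi(g)), \]
where $\mathrm{pr}_V$ is orthogonal projection. This isometric action is cocompact and agrees with the given action on $H$. In particular, $C_{G_1}(A)$ preserves $\Min_K(A)$. The flat of $A$ in $Y$ has dimension $\fd(Y)$, so it bounds no flat half-space; by cocompactness such a half-space would produce a larger flat. Take $x \in \Min_K(A)$. By Proposition~\ref{prop:min}, the orbit $C_{G_1}(A) * x$ lies in a bounded neighborhood of $Ax$. Thus $HC_{G_1}(A) * x$ lies in a bounded neighborhood of $Hx$. As $HC_{G_1}(A)$ has finite index in $G_1$, the group $H$ acts cocompactly on $K$. Lemma~\ref{lem:factor} shows that $HC_G(H)$ has finite index in $G$.

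For the converse, the inclusion $\p C \subset \p X$ is the Cannon--Thurston map when $Y = C$. If $H$ has isolated flats, the orbit correspondence between any two of its $\CAT(0)$ model spaces extends to a homeomorphism of boundaries \cite[Theorem 4.1.8]{HK}.
\end{proof}

\begin{cor} \label{cor:main}
Let $H \triangleleft G$ be an infinite, infinite-index normal subgroup with finite centralizer. Suppose $H$ is hyperbolic, has isolated flats, or is a virtually compact special $\CAT(0)$ group. Then, for any choice of model spaces, the Cannon--Thurston map exists if and only if $G$ is hyperbolic.
\end{cor}
\begin{proof}
If the map exists, then $H$ is hyperbolic by Theorem~\ref{thm:flat}, so $G$ is hyperbolic by Theorem~\ref{thm:hyp}. If $G$ is hyperbolic, then $H$ contains no $\Z^2$. So $H$ is hyperbolic by Proposition~\ref{prop:anchored}, and Mitra's theorem applies.
\end{proof}

\begin{remark} \label{rem:acyl}
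An infinite normal subgroup of an acylindrically hyperbolic group contains two independent loxodromic elements \cite[Section 7]{Osin}. Their centralizers have finite intersection, so the centralizer of the subgroup is finite. This applies to $\CAT(0)$ groups with isolated flats that are not virtually abelian, and to $\CAT(0)$ groups with a rank-one isometry that are not virtually cyclic \cite[Section 8]{Osin}.
\end{remark}

\subsection{Arbitrary normal \texorpdfstring{$\CAT(0)$}{CAT(0)} subgroups}

We close by returning to ambient groups with isolated flats, which as in~\cite{BCGGS} are taken to be neither hyperbolic nor virtually abelian. Here we need no hypothesis on the $\CAT(0)$ group $H$.

\begin{prop} \label{prop:ifp}
Suppose $G$ has isolated flats and the Cannon--Thurston map $\p Y \to \p X$ exists. If $P \leq G$ is a maximal virtually abelian subgroup of rank at least two, then $H \cap P$ is finite or has finite index in $P$.
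\end{prop}
\begin{proof}
Suppose $H \cap P$ is infinite. Let $F \subset X$ be the peripheral flat stabilized by $P$, and let $L \leq P$ be a free abelian finite-index subgroup acting on $F$ by translations. The non-trivial group $A = H \cap L$ acts as a lattice of translations on a flat $E \subset Y$. We claim that $E$ bounds no flat half-space.

Otherwise, fix an axis $c_0 \subset E$ of a non-trivial element $a \in A$. For each $s > 0$ there is a line $c_s$ parallel to $c_0$ at distance $s$ from $E$. Let $\iota \colon Y \to X$ be the coarsely Lipschitz map that sends a point near $hy$ to $hx$. For each $R$, the elements $h \in H$ with $d(hx,F) \leq R$ lie in finitely many right cosets of $L$, and hence of $A$. Therefore $d(\iota(c_s),F) \to \infty$ as $s \to \infty$.

Let $\pi_F$ be the projection to $F$. By \cite[Lemma 1.15]{Sisto}, there is $C$ such that the endpoints of a geodesic avoiding the $C$-neighborhood of $F$ have projections at most $C$ apart. Fix $T > C\,\ell_Y(a)/\ell_X(a)$. For $s$ large, the geodesic from $\iota c_s(t)$ to $\iota c_s(t+T)$ avoids this neighborhood for every $t$, so
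\[ d(\pi_F\iota c_s(0),\pi_F\iota c_s(nT)) \leq Cn \qquad \text{for all } n \geq 1. \]
But $\iota c_s$ stays a bounded distance from $\iota c_0$, so the left side equals $nT\ell_X(a)/\ell_Y(a) + O(1)$. This contradiction proves the claim.

By Remark~\ref{rem:acyl} the group $Z$ is finite. So $G_1$ has finite index in $G$, and $K = W$ is $G_1$-invariant. The group $L \cap G_1$ acts properly on $\Min_K(A)$, where its subgroup $A$ acts cocompactly by Proposition~\ref{prop:min}. Thus $A$ has finite index in $P$.
\end{proof}

\begin{remark}
For $G$ with isolated flats, a negative answer to Question~\ref{q:all} would therefore require a non-hyperbolic $\CAT(0)$ normal subgroup that is not anchored and meets each peripheral subgroup in a finite or finite-index subgroup. We do not know whether such an example exists. Non-hyperbolic $\CAT(0)$ groups that are not anchored do occur as normal subgroups of hyperbolic groups: the group of Martelli~\cite{Martelli} is one, since it contains no $\Z^2$.
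\end{remark}

\end{document}
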